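# On point-finite coverings of Banach spaces by unit balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can an infinite-dimensional reflexive Banach space be covered by closed balls so that no point lies in infinitely many of them? The results available for Hilbert and $L_p$ norms are negative. We show that the answer is positive, and that every reflexive space is isomorphic to an example.

More precisely, every separable or weakly compactly generated Banach space has an equivalent norm for which it admits a point-finite covering by closed balls, all of radius 1. In these spaces, Corson's problem on point-finite coverings can therefore be solved with translates of a single symmetric convex body.

*2020 Mathematics Subject Classification*: 46B20, 46B03, 52A07.

*Key words and phrases*: point-finite coverings, coverings by balls, renormings, reflexive spaces.

## 1. Introduction, notation, main statement

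A family of subsets of a Banach space $X$ is a *covering* if its union is $X$. It is *point-finite* if each point lies in only finitely many members, and *locally finite* if each point has a neighborhood meeting only finitely many members. A *convex body* is a closed bounded convex set with nonempty interior, and a *tiling* is a covering by convex bodies with pairwise disjoint interiors. By a *ball* we mean a closed ball of positive radius.

H. H. Corson [C] proved that an infinite-dimensional reflexive space has no locally finite covering by bounded convex sets, and asked about point-finite coverings by convex bodies. A. Marchese and C. Zanco [MZ] answered him by tiling an arbitrary Banach space so that no point lies in more than two tiles. Their tiles have infinitely many different shapes, and include arbitrarily large and arbitrarily thin ones.

Which spaces have point-finite coverings by *balls* is a question that goes back to V. Klee [K], who covered $\ell_1(\Gamma)$, for suitable uncountable $\Gamma$, by pairwise disjoint unit balls. The unit cubes centered at the even integer points of $c_0$ give another example. For reflexive spaces the results point the other way. There is no point-finite covering by balls of

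- the separable Hilbert space (V. P. Fonf and C. Zanco [FZ]);
- a separable infinite-dimensional space that is both uniformly rotund and uniformly smooth (V. P. Fonf, M. Levin and C. Zanco [FLZ]);
- such a space of any density less than the continuum (C. A. De Bernardi [DB]).

The closest positive result is due to C. A. De Bernardi, T. Russo and J. Somaglia [DRS]. If $|\Gamma|^{\aleph_0}=|\Gamma|$, then $\ell_2(\Gamma)$ has an equivalent norm whose unit ball tiles the space by translations, each point lying in *countably* many tiles. To our knowledge, it has remained undecided whether any infinite-dimensional reflexive space at all has a point-finite covering by balls, even with unrestricted radii.

We settle this question. Recall that a biorthogonal system $\{u_\gamma,u_\gamma^*\}_{\gamma\in\Gamma}$ in $X$ is an *M-basis* if its vectors span a dense subspace and its functionals separate points. It is *strong* if every $x\in X$ lies in the closed span of $\{u_\gamma: u_\gamma^*(x)\ne0\}$. Every separable space has a strong M-basis [Te], and so does every weakly compactly generated space, in particular every reflexive one [HMVZ, Section 5.1].

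**Theorem.** *Let $X$ be a Banach space with a strong M-basis, for instance a separable, reflexive or weakly compactly generated space. Then there are an equivalent norm on $X$ and a set $D\subset X$ such that, in the new norm, the closed balls of radius 1 centered at the points of $D$ form a point-finite covering of $X$. Moreover, distinct points of $D$ are at distance greater than $1/2$.*

By Corson's theorem, "point-finite" cannot be replaced by "locally finite". By [FZ], the change of norm cannot be avoided. Note also that every point of $X$ has a nearest point in $D$, whereas for the Hilbert norm of $\ell_2$ no countable net has this property [FL, Proposition 2.1].

The proof starts from the idea of [MZ]. The complement of a convex body is split according to the first inequality that fails, as in [FPZ]. Each resulting "lidless" set is then cut into closed slices that approach its missing face, as in A. H. Stone's work [S]. We observe that such a covering is *locally finite up to one half-space for each member*. We then build a norm in which every member is covered by three unit balls. These balls stay inside that half-space exactly, while their other overlaps are controlled by functionals tending weak\* to zero.

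Some auxiliary devices are also borrowed. Sorting points by the first stage at which they are well approximated is close to the method of D. Preiss [Pr], and our use of the M-basis follows H. Toruńczyk [To]. Moving each center in a direction of its own comes from [K]. Shaping a convex body along a biorthogonal system is familiar from [Pa] and [Sc].

All spaces are real. We write $B_X$ for the closed unit ball and $B(x,r)=x+rB_X$. These symbols, as well as distances and diameters, refer to the original norm.

## 2. Proof of the Theorem

If $X$ is finite-dimensional, take a maximal set of points at mutual distances at least 1. So let $X$ be infinite-dimensional, of density character $\kappa$.

Every M-basis of $X$ has cardinality $\kappa$. If its functionals have norm one, then for each $x\in X$ and $\varepsilon>0$ only finitely many of them have modulus at least $\varepsilon$ at $x$. To see this, approximate $x$ by a finite linear combination of the basis vectors.

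We use the following theorem [HM]: *a Banach space with an M-basis has one for which the products $\|e_\lambda\|\,\|e_\lambda^*\|$ are bounded.* Thus we may fix a biorthogonal system $\{e_\lambda,e^*_\lambda\}_{\lambda\in\Lambda}$ and $M\ge1$ such that $|\Lambda|=\kappa$, $\|e_\lambda^*\|=1$, $\|e_\lambda\|\le M$ and

$$\{\lambda\in\Lambda:\ |e_\lambda^*(x)|\ge\varepsilon\}\ \text{ is finite for all } x\in X,\ \varepsilon>0. \tag{1}$$

Split $\Lambda$ into disjoint sets $\Lambda_0$ and $\Lambda_1$ of cardinality $\kappa$, and well-order $\Lambda_0$. Put

$$\theta=\frac1{10M},\qquad d=20M,\qquad R=100\,d .$$

The argument has five steps.

**Step 1.** We construct a convex body $Z$ and slice its complement.

Take $\Phi\subset B_{X^*}$ with $|\Phi|\le\kappa$ and $\sup_{\varphi\in\Phi}\varphi(x)=\|x\|$ for all $x$. List it as $\{\varphi_\nu\}_{\nu\in\Lambda_0}$, repeating each element infinitely often, and set

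$$f_\nu=e_\nu^*+\theta\varphi_\nu,\qquad Z=\{x\in X:\ f_\nu(x)\le1\ \text{ for all }\nu\in\Lambda_0\}.$$

Then

$$\|f_\nu\|\le2,\qquad |f_\nu(e_\nu)-1|\le\tfrac1{10},\qquad |f_\nu(e_\lambda)|\le\tfrac1{10}\quad(\lambda\in\Lambda,\ \lambda\neq\nu). \tag{2}$$

If $x\in Z$ and $\varphi\in\Phi$, then $\theta\varphi(x)\le 1-e^*_\nu(x)$ for infinitely many $\nu$. So $\theta\varphi(x)\le1$ by (1). Consequently

$$\tfrac12B_X\subset Z\subset\theta^{-1}B_X,\qquad \operatorname{diam}Z\le d. \tag{3}$$

For $\nu\in\Lambda_0$ and $j=1,2,\dots$, with the convention $1/0=+\infty$, let

$$S_{\nu,j}=\Big\{x\in X:\ f_\mu(x)\le1\ \text{ for }\mu<\nu,\quad 1+\frac1j\le f_\nu(x)\le1+\frac1{j-1}\Big\}.$$

These sets are closed and convex. Their union is $X\setminus Z$, as one sees by taking the first $\nu$ with $f_\nu(x)>1$. They have two further properties.

**(a)** *If $\mu\ne\nu$, the distance between $S_{\mu,j}$ and $S_{\nu,j}$ is at least $1/(2j)$.*

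Indeed, if $\mu<\nu$, then $f_\mu\ge1+1/j$ on the first set and $f_\mu\le1$ on the second.

**(b)** *For every $x\in X$ there are $\delta>0$ and $J\in\mathbb N$ such that $j\le J$ whenever $f_\nu(x)\ge1+1/j$ and $S_{\nu,j}$ meets $B(x,\delta)$.*

If $x\in Z$, no pair $(\nu,j)$ satisfies the first condition. Otherwise, let $\nu_0$ be the first index with $f_{\nu_0}(x)>1$. Write $f_{\nu_0}(x)=1+2\varepsilon$ and put $\delta=\varepsilon/2$, so that $f_{\nu_0}\ge1+\varepsilon$ on $B(x,\delta)$. The first condition gives $\nu\ge\nu_0$, and the second gives $\nu\le\nu_0$. Hence $\nu=\nu_0$ and $\varepsilon\le1/(j-1)$, which bounds $j$.

**Step 2.** We prepare the points by which $Z$ will be translated.

Let $\{u_\gamma,u^*_\gamma\}_{\gamma\in\Gamma}$ be a strong M-basis with $\|u_\gamma^*\|=1$. Let $Q_1\subset Q_2\subset\cdots$ be finite sets containing $0$ whose union is $\mathbb Q$. For $n\ge1$ and a finitely supported $\sigma:\Gamma\to\{-1,0,1\}$, define

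$$E_{n,\sigma}=\Big\{x:\ \sigma(\gamma)u_\gamma^*(x)\ge\tfrac1n\ \text{ if }\sigma(\gamma)\ne0,\quad |u_\gamma^*(x)|\le\tfrac1n\ \text{ if }\sigma(\gamma)=0\Big\},$$

$$N_{n,\sigma}=\Big\{\sum_{\gamma\in\operatorname{supp}\sigma}q_\gamma u_\gamma:\ q_\gamma\in Q_n\Big\}.$$

The sets $N_{n,\sigma}$ are finite and contain $0$. For $n=0$ we admit only $\sigma=0$, and put $E_{0,0}=X$ and $N_{0,0}=\emptyset$.

**(c)** *For each $n$, the closed convex sets $E_{n,\sigma}$ form a locally finite covering of $X$.*

Let $n\geq1$. A point $x$ belongs to $E_{n,\sigma}$ if $\sigma(\gamma)$ is the sign of $u^*_\gamma(x)$ when $|u_\gamma^*(x)|>1/n$, and is $0$ otherwise. If any $E_{n,\sigma}$ meets $B(x,1/(2n))$, then the support of $\sigma$ lies in the finite set $\{\gamma:|u_\gamma^*(x)|\ge1/(2n)\}$.

**(d)** *For every $x\in X$ there are $z_0\in B(x,1/4)$ and $n_0\ge4$ such that $z_0\in N_{n,\sigma}$ whenever $n\ge n_0$ and $E_{n,\sigma}$ meets $B(x,1/n_0)$.*

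Since the M-basis is strong, there is $z_0=\sum_{\gamma\in F}q_\gamma u_\gamma$ in $B(x,1/4)$ with $F$ finite, $q_\gamma\in\mathbb Q$ and $u_\gamma^*(x)\ne0$ for $\gamma\in F$. Choose $n_0\ge4$ such that $q_\gamma\in Q_{n_0}$ and $|u^*_\gamma(x)|>2/n_0$ for $\gamma\in F$. For these $\gamma$ we have $|u_\gamma^*|>1/n_0\ge1/n$ on $B(x,1/n_0)$. Hence $F\subset\operatorname{supp}\sigma$, and (d) follows.

**Step 3.** We cover $X$ by uniformly bounded convex sets and attach a half-space to each of them.

Consider all labels

$$i=\big(n,\sigma,\tau,z,(\nu_w,j_w)_{w\in N_{n-1,\tau}}\big),$$

where $n\ge1$, $z\in N_{n,\sigma}$ and $(\nu_w,j_w)\in\Lambda_0\times\mathbb N$. Put

$$A_i=E_{n,\sigma}\cap E_{n-1,\tau}\cap(z+Z)\cap\bigcap_{w\in N_{n-1,\tau}}(w+S_{\nu_w,j_w}),$$

and let $I$ be the set of labels for which $A_i\ne\emptyset$. Then $|I|\le\kappa$, and each $A_i$ is closed, convex and of diameter at most $d$.

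These sets cover $X$. Given $x$, choose for every $n$ some $\sigma_n$ with $x\in E_{n,\sigma_n}$. By (d) and (3), $x\in N_{n,\sigma_n}+Z$ for all large $n$. Let $n\geq1$ be the least index for which this holds. For each $w\in N_{n-1,\sigma_{n-1}}$ the point $x-w$ lies outside $Z$, hence in some slice $S_{\nu_w,j_w}$. Thus $x$ belongs to some $A_i$.

Next we select an index $\nu(i)\in\Lambda_0$ for each $i\in I$. If $n=1$, the choice is arbitrary. If $n\ge2$, pick $w(i)\in N_{n-1,\tau}$ for which $j_w$ is *largest*, and let $\nu(i)=\nu_{w(i)}$. Put

$$t_i=\inf_{A_i}f_{\nu(i)},\qquad H_i=\{x\in X:\ f_{\nu(i)}(x)\ge t_i\}.$$

When $n\ge2$, the inclusion $A_i\subset w(i)+S_{\nu(i),j_{w(i)}}$ shows that

$$f_{\nu(i)}\big(x-w(i)\big)\ge1+1/j_{w(i)}\qquad(x\in H_i). \tag{4}$$

We claim that:

**(e)** *For every $x\in X$ there is $\delta>0$ such that the set*

$$I(x,\delta)=\{i\in I:\ x\in H_i,\ \ A_i\cap B(x,\delta)\ne\emptyset\}$$

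*is finite.*

Take $z_0$ and $n_0$ from (d), and let $\delta\le1/n_0$. Suppose that $A_i$ meets $B(x,\delta)$ and that its label has $n>n_0$. Then $z_0\in N_{n-1,\tau}$, so $A_i$ is disjoint from $z_0+Z$. This is impossible, because $z_0+Z\supset B(x,1/4)$ by (3). Therefore $n\le n_0$.

By (c), after decreasing $\delta$, only finitely many quadruples $(n,\sigma,\tau,z)$ occur in the labels of the sets $A_i$ that meet $B(x,\delta)$. Let $W$ be the union of the corresponding sets $N_{n-1,\tau}$; it is finite.

Apply (b) to each point $x-w$ with $w\in W$. After decreasing $\delta$ again, one pair $\delta,J$ works for all these points, and $\delta<1/(4J)$. If $i\in I(x,\delta)$ has $n\geq2$, then (4) and (b) give $j_{w(i)}\le J$. By the choice of $w(i)$, *all* the numbers $j_w$ in the label $i$ are then at most $J$.

Finally, by (a), for each $w\in W$ and $j\le J$ at most one of the sets $w+S_{\nu,j}$ meets $B(x,\delta)$. So only finitely many labels are possible, and (e) is proved.

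**Step 4.** We construct the new unit ball $K$.

Pick $a_i\in A_i$ for each $i\in I$. Well-order $I$ so that each element has fewer than $\kappa$ predecessors. By transfinite induction, choose pairwise distinct indices $\lambda(i,s)\in\Lambda_1$, for $i\in I$ and $s=1,2,3$, such that

$$|e^*_{\lambda(i,s)}(a_h)|\le1\qquad\text{whenever } h\le i. \tag{5}$$

This is possible because, by (1), fewer than $\kappa$ indices are excluded at each stage. Define

$$g_{i,s}=\frac32\,e^*_{\lambda(i,s)}-\frac12\sum_{r=1}^3e^*_{\lambda(i,r)} .$$

Then

$$g_{i,1}+g_{i,2}+g_{i,3}=0,\qquad |g_{i,s}(x)|\le2\max_{r}|e^*_{\lambda(i,r)}(x)|\le2\|x\|. \tag{6}$$

Moreover, $g_{i,s}(e_\lambda)$ equals $1$ for $\lambda=\lambda(i,s)$, equals $-1/2$ for $\lambda=\lambda(i,r)$ with $r\ne s$, and vanishes for all other $\lambda$. In particular it vanishes for $\lambda\in\Lambda_0$.

By (6), $A_i$ is the union of the three sets

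$$A_{i,s}=\{x\in A_i:\ g_{i,s}(x)\ge0\},$$

some of which may be empty. The centers of our balls will be

$$c_{i,s}=a_i+R\,e_{\lambda(i,s)}+\rho_{i,s}\,e_{\nu(i)},$$

where the number $\rho_{i,s}$ is determined by the condition

$$f_{\nu(i)}(c_{i,s})=t_i+R. \tag{7}$$

Since $0\le f_{\nu(i)}(a_i)-t_i\le2d=R/50$, it follows from (2) that $0<\rho_{i,s}<2R$. Hence $\|c_{i,s}-a_i\|\le3RM$.

Put $Y_{i,s}=A_{i,s}-c_{i,s}$. Every $y\in Y_{i,s}$ has the form

$$y=b-R\,e_{\lambda(i,s)}-\rho_{i,s}\,e_{\nu(i)},\qquad\|b\|\le d. \tag{8}$$

Let $K$ be the closed convex hull of the symmetric set

$$G=B_X\cup\bigcup_{i,s}\big(Y_{i,s}\cup(-Y_{i,s})\big).$$

By (8), $B_X\subset K\subset4RM\,B_X$. So $K$ is the closed unit ball of an equivalent norm $|||\cdot|||$, and by construction

$$A_{i,s}\subset c_{i,s}+K. \tag{9}$$

We now show that these balls do not reach too far.

**(f)** *$c_{i,s}+K\subset H_i$.*

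By (7), it suffices to prove that $|f_\nu|\le R$ on $G$ for every $\nu\in\Lambda_0$. This is clear on $B_X$. Let $y\in Y_{h,r}$.

If $\nu(h)=\nu$, then $t_h\le f_\nu\le t_h+2d$ on $A_h$. So (7) gives $-R\le f_\nu(y)\le-R+2d$.

If $\nu(h)\ne\nu$, then (2) and (8) give

$$|f_\nu(y)|\le2d+\frac R{10}+\frac{2R}{10}<R.$$

**(g)** *$\operatorname{dist}(x,A_i)\le28M\,g_{i,s}(x)$ for every $x\in c_{i,s}+K$.*

Since $A_i$ is convex, the points that satisfy this inequality form a closed convex set. So it is enough to check it at $x=c_{i,s}+y$ with $y\in G$.

If $y\in Y_{i,s}$, then $x\in A_{i,s}$. The left side is then zero and the right side is nonnegative.

For any other $y\in G$ we have $g_{i,s}(y)\ge-R/2-2d$. Indeed, by (6) and (8):

- $|g_{i,s}(y)|\le2$ if $y\in B_X$;
- $|g_{i,s}(y)|\le R/2+2d$ if $y\in\pm Y_{h,r}$ with $(h,r)\ne(i,s)$;
- $g_{i,s}(y)\ge R-2d$ if $y\in-Y_{i,s}$.

By (5) and (6), $g_{i,s}(c_{i,s})=g_{i,s}(a_i)+R\ge R-2$. Therefore

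$$g_{i,s}(x)\ge \frac R2-2d-2\ge \frac R4,$$

while

$$\operatorname{dist}(x,A_i)\le\|c_{i,s}-a_i\|+\|y\|\le7RM.$$

This proves (g).

**Step 5.** Let $D=\{c_{i,s}:\ i\in I,\ s=1,2,3\}$. By (9), the balls $c+K$ with $c\in D$ cover $X$.

Fix $x\in X$ and take $\delta$ from (e). Suppose that $x\in c_{i,s}+K$, so that $x\in H_i$ by (f). Then either $i$ belongs to the finite set $I(x,\delta)$, or $\operatorname{dist}(x,A_i)\ge\delta$. In the second case, (g) and (6) yield

$$\max_r|e^*_{\lambda(i,r)}(x)|\ge\frac{\delta}{56M}.$$

The indices $\lambda(i,r)$ are pairwise distinct, so by (1) this happens for only finitely many $i$. Hence the covering is point-finite.

It remains to estimate the distance between two centers. Let $(h,r)\ne(i,s)$, with $h\le i$. By (5) and (6),

$$g_{i,s}(c_{i,s})\ge R-2,\qquad g_{i,s}(c_{h,r})\le g_{i,s}(a_h)\le2 .$$

By (8), $|g_{i,s}|\le R+2d$ on $G$, and hence on $K$. Thus

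$$|||c_{i,s}-c_{h,r}|||\ge\frac{R-4}{R+2d}>\frac12. \qquad\Box$$

**Remark 1.** The strong M-basis can be dispensed with if the radii are allowed to vary. Assume only that $X$ has a bounded biorthogonal system satisfying (1), with $\Lambda$ infinite, and a norming set of cardinality at most $|\Lambda|$. Then $X$ has an equivalent norm with a point-finite covering by balls.

Indeed, after a preliminary renorming, Step 1 applies with $\kappa=|\Lambda|$. Replace the covering of Step 3 by the dyadic one, as in [MZ]. It consists of $Z$ and the nonempty sets $2^n(2Z\cap S_{\nu,j})$, $n\ge0$, to which we attach the index $\nu$. A bounded set meets these sets for only finitely many $n$, so (e) follows from (a) and (b).

Divide each set of level $n$ by $2^{n+1}$, so that its diameter is at most $d$, and apply Step 4. Then multiply the resulting balls by $2^{n+1}$. Statements (9), (f) and (g) are preserved by this scaling, so the proof of point-finiteness in Step 5 is unchanged.

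This applies to every infinite-dimensional space with a countable norming set, in particular to duals of separable spaces and to subspaces of $\ell_\infty$. To obtain the required system, take a weak\*-null sequence $(x_n^*)$ of norm-one functionals, which exists by the Josefson–Nissenzweig theorem. Given $e_l,e_l^*$ for $l<k$, let $P=\sum_{l<k}e_l^*\otimes e_l$. Then $\|x_n^*\circ P\|\to0$. Also, by weak\* lower semicontinuity of the norm,

$$\liminf_n\|x_n^*|_{\ker P}\|=\liminf_n\operatorname{dist}\big(x_n^*,\operatorname{span}\{e^*_l\}_{l<k}\big)\ge\tfrac12.$$

So, for a large $n\geq k$, the normalization $e_k^*$ of $x_n^*-x_n^*\circ P$ is within $1/k$ of $x_n^*$. It vanishes on the earlier vectors $e_l$, and takes the value 1 at some $e_k\in\ker P$ with $\|e_k\|\le3$.

**Remark 2.** Our balls overlap, and the construction gives no bound on the number of balls through a point. In particular, it does not answer the question of V. P. Fonf and J. Lindenstrauss [FL] whether an infinite-dimensional separable reflexive space can be *tiled* by translates of one convex body.

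## References

[C] H. H. Corson, *Collections of convex sets which cover a Banach space*, Fund. Math. 49 (1961).

[DB] C. A. De Bernardi, *A note on point-finite coverings by balls*, Proc. Amer. Math. Soc. 149 (2021).

[DRS] C. A. De Bernardi, T. Russo and J. Somaglia, *Lattice tilings of Hilbert spaces*, arXiv:2505.04267.

[FLZ] V. P. Fonf, M. Levin and C. Zanco, *Covering $L^p$ spaces by balls*, J. Geom. Anal. 24 (2014).

[FL] V. P. Fonf and J. Lindenstrauss, *Some results on infinite-dimensional convexity*, Israel J. Math. 108 (1998).

[FPZ] V. P. Fonf, A. Pezzotta and C. Zanco, *Tiling infinite-dimensional normed spaces*, Bull. London Math. Soc. 29 (1997).

[FZ] V. P. Fonf and C. Zanco, *Covering the unit sphere of certain Banach spaces by sequences of slices and balls*, Canad. Math. Bull. 57 (2014).

[HM] P. Hájek and V. Montesinos, *Boundedness of biorthogonal systems in Banach spaces*, Israel J. Math. 177 (2010).

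[HMVZ] P. Hájek, V. Montesinos, J. Vanderwerff and V. Zizler, *Biorthogonal Systems in Banach Spaces*, Springer, 2008.

[K] V. Klee, *Dispersed Chebyshev sets and coverings by balls*, Math. Ann. 257 (1981).

[MZ] A. Marchese and C. Zanco, *On a question by Corson about point-finite coverings*, Israel J. Math. 189 (2012); arXiv:1009.4681.

[Pa] J. R. Partington, *Norm attaining operators*, Israel J. Math. 43 (1982).

[Pr] D. Preiss, *Tilings of Hilbert spaces*, Mathematika 56 (2010).

[Sc] W. Schachermayer, *Norm attaining operators and renormings of Banach spaces*, Israel J. Math. 44 (1983).

[S] A. H. Stone, *Closed tilings of Euclidean spaces*, Ann. New York Acad. Sci. 440 (1985).

[Te] P. Terenzi, *Every separable Banach space has a bounded strong norming biorthogonal sequence which is a Steinitz basis*, Studia Math. 111 (1994).

[To] H. Toruńczyk, *Smooth partitions of unity on some non-separable Banach spaces*, Studia Math. 46 (1973).
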